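# The spin gap of a coherently coupled Bose mixture in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coherent coupling gives a gap to the spin excitations of a two-component Bose gas. For an immiscible mixture, mean-field theory predicts the value $\sqrt{\Omega(\Omega-\Omega_c)}$, which vanishes at the para- to ferromagnetic transition. We derive this formula from the many-body Hamiltonian, with errors that are uniform in the size of the system. When the intra- and intercomponent interactions are close, we obtain a lower bound on the gap that holds in any dimension, at any density and in any trap. For a uniform, weakly interacting, immiscible gas we obtain a matching upper bound. The two bounds also determine the magnetic susceptibility and the spin fluctuations of the paramagnetic phase. Bose-Einstein condensation is neither assumed nor used.

## 1. Introduction

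Two internal states of a bosonic atom, coupled by resonant radiation, form a spin in a transverse field. A gas of such atoms is both a superfluid and a magnet, as reviewed by Lamporesi [1] and by Recati and Stringari [2].

Its **mean-field description** is well established [3,4]. We set $\hbar=m=1$. Let $n$ be the density, $\Omega$ the Rabi frequency, and $g_a=g_b=g$ and $g_{ab}$ the interaction constants. The spin branch of the Bogoljubov spectrum starts at

$$E_B=\sqrt{\Omega\,[\Omega+n(g-g_{ab})]}. \tag{1}$$

If $g_{ab}>g$, this gap closes at $\Omega_c=n(g_{ab}-g)$, where the susceptibility diverges and the gas turns ferromagnetic. Both the massive excitations [5] and the transition [6,7] have been observed. Fluctuations around the mean field have been treated by perturbative and numerical methods [8–10].

**Many-body derivations** of Bogoljubov spectra are known in the mean-field [11,12] and Gross-Pitaevskii [13,14] limits, where the interaction is rescaled with the atom number. They extend to large boxes whose size is tied to the density [15]. The ground-state energy of mixtures is known in the same two limits [16]. Recent preprints establish condensation and quantum depletion for a single component in the thermodynamic limit [17]. To our knowledge, Eq. (1) has not been derived in that limit, nor has the gap been shown to stay open for $\Omega$ comparable with $\Omega_c$.

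There are two obstacles. The gap is a difference of order one between extensive energies, so estimates of the energy per atom cannot resolve it. Moreover, the spins are carried by a gapless, compressible fluid, in which a strong enough density fluctuation is locally ferromagnetic.

In this paper we overcome both obstacles when $|g_{ab}-g|\ll g$. We state the bounds first. We then estimate the energy cost of dense regions by removing atoms from the gas, and use this estimate in an expansion of the spin correlations along the atomic world lines. Sum rules give the opposite bound.

## 2. Coherently coupled mixture

### 2.1. Many-body Hamiltonian

Let us consider $N\ge2$ bosons in a periodic box of side $L$ in $d$ dimensions, with $n=N/L^d$ and

$$H=\sum_i\Big(-\tfrac12\nabla_i^2+V(x_i)+\Omega\,\nu_i\Big)+\sum_{i<j}v_{ij}\,\big(1\mp\lambda\,\sigma_i^z\sigma_j^z\big),\qquad \nu_i=\frac{1-\sigma^x_i}{2}. \tag{2}$$

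Here $\Omega>0$, $0<\lambda\le1/3$, $v_{ij}=v(x_i-x_j)$, and $V\ge0$ is any continuous trapping potential. The interaction is

$$v(x)=v_0\,w(x/R),\qquad G=\int v(x)\,dx,$$

where $w$ is continuous, even and supported in the unit ball, with $0\le w\le w(0)=1$. We take $L\ge3R$. Throughout, $C$, $C_0$ and $C_1$ denote constants that depend only on $d$ and $w$.

The upper sign in Eq. (2) describes an immiscible mixture, with

$$g=(1-\lambda)G,\qquad g_{ab}=(1+\lambda)G,\qquad \Omega_c=2\lambda nG .$$

The lower sign describes a miscible one. In both cases $\lambda=|g_{ab}-g|/(g_{ab}+g)$. This ratio is about 4% for the sodium mixtures of Ref. [1].

### 2.2. Spin gap and chemical potential

It is convenient to let $H$ act on all wave functions, without imposing Bose symmetry. In the $\sigma^z$ basis its off-diagonal elements are nonpositive and connect all spin configurations. The ground state $\Psi_0$ is therefore unique and positive. Hence it is bosonic, and even under the exchange of the two components, $\Pi=\prod_i\sigma_i^x$.

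We call its energy $E(N)$, with $E(0)=0$, and write $K=H-E(N)\ge0$. The **spin gap** $E_{\rm gap}$ is the lowest eigenvalue of $K$ among bosonic states with $\Pi=-1$. The gapless phonons have $\Pi=+1$.

Let $\mu>0$ be any upper bound on the chemical potential, in the sense that

$$E(M)-E(M-1)\le\mu\qquad(1\le M\le N). \tag{3}$$

For $V=0$ we can always take $\mu=nG$. Indeed, adding an atom with a constant wave function and $\sigma^x=1$ to the ground state of $M-1$ atoms costs $(M-1)G/L^d$.

## 3. Bounds on the spin gap

### 3.1. Lower bound

Define

$$\bar\mu=\mu+R^{-2}+v_0,\qquad \Lambda=\ln\frac{\bar\mu}{\lambda\mu}>1,\qquad \varepsilon=C_0\sqrt{\lambda\Lambda}. \tag{4}$$

**Result 1.** *There is a constant $C_0$ such that, if $\varepsilon\le1$ and $\Omega>2\lambda\mu(1+\varepsilon)$, then*

$$E_{\rm gap}^2\ \ge\ \Omega\,\big[\Omega-2\lambda\mu\,(1+\varepsilon)\big]. \tag{5}$$

*This holds for all $N$, $L$ and $V$, and for both signs in Eq. (2).*

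The interaction $v$ need not be weak, and its strength and range enter $\varepsilon$ only through a logarithm. In a uniform gas $2\lambda\mu=\Omega_c$. In a trap, $2\lambda\mu$ is the mean-field critical coupling at the center of a Thomas-Fermi cloud.

### 3.2. Upper bound

To measure the strength of the coupling, let $E_*(M)$ be the ground-state energy of $M$ spinless bosons in the box, with $V=0$ and pair potential $2v$. Let $\delta\ge0$ bound the relative error of its mean-field value:

$$E_*(M)\ \ge\ GM^2/L^d-\delta\,nG\,M\qquad(0\le M\le N). \tag{6}$$

**Result 2.** *Take $V=0$ and the immiscible sign. If*

$$1-\frac{\Omega_c}{\Omega}-5\lambda>0\qquad\text{and}\qquad \varepsilon'=\frac{7\delta}{1-\Omega_c/\Omega-5\lambda}\le1,$$

*then*

$$E_{\rm gap}^2\ \le\ \Omega\,\big[\Omega-\Omega_c\,(1-\varepsilon')\big]. \tag{7}$$

When both results apply, with $\mu=nG$, they give

$$\left|\frac{E_{\rm gap}^2}{E_B^2}-1\right|\ \le\ \frac{\Omega_c}{\Omega-\Omega_c}\,\max(\varepsilon,\varepsilon'). \tag{8}$$

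### 3.3. Weak-coupling regimes

The parameter $\delta$ is small, uniformly in the volume, in two standard situations.

*Many atoms within the interaction range.* If $v$ has a nonnegative Fourier transform, then $\sum_{i,j=1}^Mv(x_i-x_j)\ge GM^2/L^d$. Equation (6) therefore holds for every $L$ with

$$\delta=\frac{v_0}{nG}=\frac{C}{nR^d}.$$

Let us keep $R$ and $nG$ fixed, with any ratio between $R$ and the healing length. Then $\varepsilon=O\big(\sqrt{\lambda\ln(1/\lambda)}\big)$ uniformly for $nR^d\ge1$. At every fixed $\Omega/\Omega_c>1$ we obtain

$$\lim_{\lambda\to0,\ nR^d\to\infty}\ \sup_L\left|\frac{E_{\rm gap}}{E_B}-1\right|=0. \tag{9}$$

The two limits are independent. Because of the supremum, the thermodynamic limit can be taken before either of them.

*Dilute gas with a soft potential.* Take $d=3$ and a fixed radial $v$, and let $a$ be the scattering length of $2v$. Put $y=4\pi a^3M/3L^3$. The Lieb-Yngvason bound [18] states that

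$$E_*(M)\ge2\pi aM^2L^{-3}\big(1-O(y^{1/17})\big)$$

when $y$ is small and $L/a$ exceeds a constant times $y^{-6/17}$.

The zero-energy scattering solution obeys $f=1-(-\nabla^2)^{-1}(2vf)\ge1-v_0R^2$. Hence $2\pi a=\int vf\ge G(1-v_0R^2)$. Given $\eta>0$, we use this bound for $M\ge\eta N$, and $E_*\ge0$ for $M<\eta N$. Equation (6) then holds with $\delta=v_0R^2+\eta$, for every sufficiently small $n$ and all large $L$. Thus Eq. (8) also recovers Eq. (1) for a dilute gas in the Born regime, provided $\lambda\Lambda\ll1$.

Result 1 is derived in Secs. 4–6, and Result 2 in Sec. 7.

## 4. Energy cost of dense regions

### 4.1. Removing atoms

Choose a set $S$ of labels. We drop from $H$ the one-body terms of these atoms, which are nonnegative. The other atoms have energy at least $E(N-|S|)\ge E(N)-\mu|S|$. This gives the operator inequality

$$K\ \ge\ (1-\lambda)\sum_{i<j:\ \{i,j\}\cap S\neq\emptyset}v_{ij}\ -\ \mu|S|. \tag{10}$$

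Now let each label $i$ belong to $S$ independently, with probability $p_i$. A pair meets $S$ with probability

$$p_i+p_j-p_ip_j\ \ge\ p_i(1-p_i/2)+p_j(1-p_j/2).$$

Let $u_i=\sum_{j\ne i}v_{ij}$ be the potential felt by atom $i$. Averaging Eq. (10) yields, for all $p_i\in[0,1]$,

$$K\ \ge\ \sum_i\big[c(p_i)\,u_i-p_i\,\mu\big],\qquad c(p)=(1-\lambda)\,p\,(1-p/2). \tag{11}$$

A chosen group of atoms can therefore feel a potential much above $\mu$ only at a cost in energy. The inequality has no extensive error term, even if the group is a single atom. We will also use

$$\frac1{p(1-p/2)}\le\frac1p+1\qquad(0<p\le1). \tag{12}$$

### 4.2. Number of atoms in a region

Divide the box into equal cubic cells of side between $R$ and $2R$. Let $\mathcal A$ be a union of $|\mathcal A|$ cells, and $N_{\mathcal A}$ the number of atoms in it. We need a local form of superstability [19]:

$$v_0N_{\mathcal A}\ \le\ K+C_1\bar\mu\,|\mathcal A|. \tag{13}$$

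To derive it, set

$$\chi(x)=\tfrac12\big[1-{\rm dist}(x,\mathcal A)/R\big]_+^2,\qquad \tilde\chi=\sqrt{1-\chi^2},\qquad \chi_i=\chi(x_i).$$

These functions satisfy $\frac12(|\nabla\chi|^2+|\nabla\tilde\chi|^2)\le2\chi/R^2$. The products $\Theta_S=\prod_{i\in S}\chi_i\prod_{i\notin S}\tilde\chi_i$ obey $\sum_S\Theta_S^2=1$, so the IMS localization formula [20] reads

$$K=\sum_S\Theta_SK\Theta_S-\tfrac12\sum_i\big(|\nabla\chi|^2+|\nabla\tilde\chi|^2\big)(x_i).$$

We apply Eq. (10) to each term. Since $1-\tilde\chi_i^2\tilde\chi_j^2\ge\chi_i\chi_j$ and $\chi^2\le\chi$, we find

$$K\ \ge\ \tfrac12\sum_{i<j}v_{ij}\chi_i\chi_j-(\mu+2R^{-2})\sum_i\chi_i .$$

Subdivide each cell into a fixed number of cubes, small enough that $v_{ij}\ge v_0/2$ inside each cube. Let $M$ be the sum of $\chi_i$ over the atoms in one cube. Its pairs contribute at least $v_0(M^2-M)/8$ to the first term. Using $N_{\mathcal A}\le2\sum_i\chi_i$, we get

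$$K-\bar\mu N_{\mathcal A}\ \ge\ \sum_{\rm cubes}\Big(\frac{v_0}{8}M^2-4\bar\mu M\Big)\ \ge\ -C_1\frac{\bar\mu^2}{v_0}|\mathcal A| ,$$

because at most $C|\mathcal A|$ cubes meet the support of $\chi$. Multiplying by $v_0/\bar\mu\le1$ and using $K\ge0$ gives Eq. (13).

## 5. Spin flips along the world lines

### 5.1. Path integral

We read the gap from the decay of $e^{-TK}$ as $T\to\infty$, with $H$ fixed. Prefactors do not affect the decay rate. We write $C_H$ for any constant that may depend on $H$, but not on $T$ or on the order of the expansion below.

Let $|\emptyset\rangle$ be the spin state with all $\sigma^x_i=1$, and let $|S\rangle=\prod_{i\in S}\sigma^z_i|\emptyset\rangle$. We call the atoms in $S$ *flipped*. The parity of $|S\rangle$ is $(-1)^{|S|}$.

For given world lines $X=(x_i(t))_{0\le t\le T}$, the spins evolve in imaginary time with

$$\Omega\sum_i\nu_i\mp\lambda\sum_{i<j}v_{ij}(t)\,\sigma_i^z\sigma_j^z .$$

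Let $A_X(S,S')$ be the amplitude from $|S\rangle$ at time $0$ to $|S'\rangle$ at time $T$.

In the $\sigma^z$ basis, $A_X(\emptyset,\emptyset)>0$ is the partition function of an Ising model on the world lines, with free ends. The ratio

$$r_X(S,S')=\frac{A_X(S,S')}{A_X(\emptyset,\emptyset)}=\Big\langle\prod_{i\in S}\sigma_i(0)\prod_{j\in S'}\sigma_j(T)\Big\rangle$$

is a correlation function of that model, so $|r_X|\le1$.

Ginibre's inequality [21] states that the modulus of an Ising correlation is at most the correlation obtained by replacing all couplings with their absolute values. We apply it after a Trotter discretization of time. It shows that $|r_X|$ for the miscible sign is at most $r_X$ for the immiscible sign, so it suffices to bound the latter.

Let $dW$ be the law of $N$ independent Brownian motions with uniform starting points. Define the positive measure

$$dP=A_X(\emptyset,\emptyset)\,\exp\Big[TE(N)-\int_0^T\Big(\sum_iV(x_i)+\sum_{i<j}v_{ij}\Big)dt\Big]\,dW .$$

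By the Feynman-Kac formula its total mass is $\langle\Phi,e^{-TK}\Phi\rangle\le1$, where $\Phi$ is the normalized constant function times $|\emptyset\rangle$.

The lowest odd eigenfunction is a finite sum $\sum_{|S|\ \rm odd}f_S(x_1,\dots,x_N)|S\rangle$ with bounded $f_S$. The expectation of $e^{-TK}$ in this state therefore satisfies

$$e^{-TE_{\rm gap}}\ \le\ C_H\int dP\ \max_{|S|,|S'|\ {\rm odd}}|r_X(S,S')| . \tag{14}$$

### 5.2. Chains

We expand $A_X$ in powers of $\lambda$, for the immiscible sign. This is the random-current, or random-parity, expansion of the quantum Ising model [22,23].

Each term is a *history*, that is, a set of vertices at each of which two atoms $i,j$ change their flipped status. A vertex has weight $\lambda v_{ij}(t)\,dt$. An interval $I$ during which an atom is flipped has weight $e^{-\Omega|I|}$. All weights are nonnegative.

Every vertex joins the ends of exactly two flipped intervals. The intervals thus link up into closed loops and into open paths that end at time $0$ or $T$. If $|S|$ is odd, at least one path runs from $0$ to $T$. We call such a path a *chain*.

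A chain $\gamma$ with $\ell$ vertices is specified by labels $i_0,\dots,i_\ell$ and times $t_1,\dots,t_\ell\in(0,T)$. We put $t_0=0$ and $t_{\ell+1}=T$. The segment $I_k$ runs along atom $i_k$ from $t_k$ to $t_{k+1}$, in the direction $s_k={\rm sign}(t_{k+1}-t_k)$. Consecutive labels differ, and segments on the same atom are disjoint. We write

$$v_\gamma=\prod_{k=1}^{\ell}v_{i_{k-1}i_k}(t_k),\qquad \int_\gamma F=\sum_{k=0}^\ell\int_{I_k}F\,dt .$$

On the $k$th segment, $u$ and $s$ stand for $u_{i_k}(t)$ and $s_k$, and $dt$ is always positive. In particular $\int_\gamma s=T$. The symbol $\int_{\Gamma_\ell}$ denotes the sum over labels and integral over times of all chains with $\ell$ vertices.

Deleting a chain from a history leaves a history from $S\setminus\{i_0\}$ to $S'\setminus\{i_\ell\}$, and the weight factorizes. These remaining histories have total weight at most $A_X(\emptyset,\emptyset)$, because $r_X\le1$. We obtain

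$$|r_X(S,S')|\le\sum_{\ell\ge0}\lambda^\ell\int_{\Gamma_\ell}v_\gamma\,e^{-\int_\gamma\Omega},$$

which is a version of Fisher's self-avoiding-walk bound [24]. With Eq. (14), it gives for any $\omega$

$$e^{T(\omega-E_{\rm gap})}\ \le\ C_H\sum_{\ell\ge0}\lambda^\ell\int dP\int_{\Gamma_\ell}v_\gamma\,\exp\Big[-\int_\gamma(\Omega-s\omega)\Big]. \tag{15}$$

If the sum stays bounded as $T\to\infty$, then $E_{\rm gap}\ge\omega$.

## 6. Sum over the chains

If every $u_i$ were at most $\mu$, each vertex would contribute at most $\lambda\mu[(\Omega-\omega)^{-1}+(\Omega+\omega)^{-1}]$. This factor equals one precisely at the Bogoljubov gap. In reality $u_i$ has no bound uniform in $N$, and a chain can seek out dense regions.

We therefore compare the weight in Eq. (15) with two others. The first penalizes dense regions and can be summed without loss. The second rewards them and is summed with a large loss. Hölder's inequality then makes the second enter only with a small exponent.

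### 6.1. Penalized weight

For $\alpha_\pm>0$, let

$$\pi(\gamma)=v_\gamma\exp\Big[-\int_\gamma\alpha_s\,u\Big].$$

For any world lines,

$$\int_{\Gamma_\ell}\pi\ \le\ N\Big(\frac1{\alpha_+}+\frac1{\alpha_-}\Big)^{\ell}. \tag{16}$$

To see this, bound the factor of the last segment by one and drop the disjointness condition. With $i=i_{\ell-1}$, the sum over $i_\ell$ turns the last vertex into $u_i(t_\ell)$. The integral over $t_\ell>t_{\ell-1}$ is then

$$\int dt_\ell\ u_i(t_\ell)\exp\Big[-\alpha_+\int_{t_{\ell-1}}^{t_\ell}u_i\,dt\Big]\le\frac1{\alpha_+}.$$

The integral over $t_\ell<t_{\ell-1}$ is likewise at most $1/\alpha_-$. Repeating this for every vertex and summing over $i_0$ gives Eq. (16).

### 6.2. Rewarded weight

For $p_\pm\in(0,1]$ and $c_\pm=c(p_\pm)$, let

$$\rho(\gamma)=v_\gamma\exp\int_\gamma\Big[\tfrac12(c_s\,u-p_s\,\mu)-3\lambda\mu\Big].$$

We will show that

$$\int dP\int_{\Gamma_\ell}\rho\ \le\ C_H\,\big(e^{C\Lambda}/\lambda\big)^{\ell}. \tag{17}$$

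**Itineraries.** Divide $[0,T]$ into slabs of duration $1/(\lambda\mu)$, of which the last may be shorter. For $k=0,\dots,\ell$, let $h_k$ be the index of the slab containing $t_k$, and $y_k$ the center of the cell containing $x_{i_k}(t_k)$. We call the sequence $(h_k,y_k)$ the *itinerary* of the chain, and keep it fixed for now.

Let $\mathcal A_h$ consist of the cells $y_k$ with $k\ge1$ and $h_k=h$, together with their neighbors. If $v_\gamma\neq0$, both atoms of each vertex in slab $h$ lie in $\mathcal A_h$. Moreover,

$$\sum_h|\mathcal A_h|\le3^d\ell. \tag{18}$$

**An auxiliary evolution.** Give each atom an extra register, independent of its spin. The register is either empty, $|0\rangle$, or carries one of $Q=2^{d+1}$ colors $(s,\varsigma)$, with $s=\pm$ and $\varsigma\in\{-1,1\}^d$.

Let $P_i^{s,\varsigma}$ project on one color, let $P_i=\sum_{s,\varsigma}P_i^{s,\varsigma}$, and let $\mathcal N=\sum_iP_i$. Put $b_i=|0\rangle\langle e|_i$, where $|e\rangle$ is the normalized sum of all colors. Then $\sqrt Q\,(b_i+b_i^\dagger)$ creates or removes any color with amplitude one.

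In slab $h$, set $J_{ij}=v_{ij}$ if $i\ne j$ and both atoms lie in $\mathcal A_h$, and $J_{ij}=0$ otherwise. Define

$$\mathcal V_h=\sum_{i<j}J_{ij}(b_i+b_i^\dagger)(b_j+b_j^\dagger),$$

$$\mathcal L_h=K-\sum_{i,s,\varsigma}P_i^{s,\varsigma}\Big[\kappa\,\varsigma\cdot\nabla_i+\frac{d\kappa^2}{2}+\tfrac12(c_su_i-p_s\mu)-2\lambda\mu\Big]-\zeta Q\,\mathcal V_h ,$$

where

$$\kappa^2=\min\Big(\frac{2\lambda\mu}{d},\frac1{R^2}\Big),\qquad \zeta=\frac{\lambda\mu}{\bar\mu\,Q\max(18,\,3^dC_1)} .$$

**Norm of the evolution.** We first bound $\mathcal V_h$ at fixed positions. Let $J_i=\sum_jJ_{ij}\le u_i$ and $F_i=\sum_jJ_{ij}b_j$. The exchange terms obey $b_i^\dagger b_j+b_j^\dagger b_i\le P_i+P_j$. The remaining terms add up to $\frac12\sum_i(b_iF_i+F_i^\dagger b_i^\dagger)$. For $J_i>0$, the Cauchy-Schwarz inequality and $[b_j,b_j^\dagger]\le1$ give

$$b_iF_i+F_i^\dagger b_i^\dagger\le J_iP_i+J_i^{-1}F_iF_i^\dagger,$$

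$$F_iF_i^\dagger\le F_i^\dagger F_i+\sum_jJ_{ij}^2\le J_i\Big(\sum_jJ_{ij}P_j+v_0\Big).$$

Only atoms in $\mathcal A_h$ can have $J_i>0$. Hence

$$\mathcal V_h\le2\sum_iu_iP_i+\tfrac12v_0N_{\mathcal A_h}.$$

Since $K$ does not act on the registers, Eq. (11) can be used for each color configuration separately. Taking $p_i=1$ on the colored atoms and zero elsewhere gives $\sum_iu_iP_i\le4(K+\mu\mathcal N)$. Together with Eq. (13), this yields

$$\mathcal V_h\le9K+8\mu\mathcal N+C_1\bar\mu|\mathcal A_h| .$$

Taking instead $p_i=p_s$ on atoms of color $(s,\varsigma)$, and zero on the empty ones, gives

$$\sum_{i,s,\varsigma}P_i^{s,\varsigma}(c_su_i-p_s\mu)\le K .$$

The gradient term in $\mathcal L_h$ is anti-Hermitian. With our choices of $\kappa$ and $\zeta$, the Hermitian part of $\mathcal L_h$ therefore satisfies

$${\rm Re}\,\mathcal L_h\ \ge\ \big(\tfrac12-9\zeta Q\big)K+(\lambda-8\zeta Q)\,\mu\,\mathcal N-\zeta QC_1\bar\mu|\mathcal A_h|\ \ge\ -3^{-d}\lambda\mu\,|\mathcal A_h| .$$

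It follows that $\|e^{-t\mathcal L_h}\|\le\exp(3^{-d}|\mathcal A_h|)$ for $t\le1/(\lambda\mu)$. By Eq. (18), the product $U$ of these evolutions over all slabs has norm at most $e^\ell$.

Let $\xi$ be the sum of the $NQ$ register states with exactly one colored atom. Then

$$\langle\Phi\otimes\xi,\ U\,\Phi\otimes\xi\rangle\le NQ\,e^\ell. \tag{19}$$

**Return to the chains.** Expand the left side of Eq. (19) in powers of $\zeta$ and apply the Feynman-Kac formula. The operator $K$ produces the measure $dP$. The registers produce colored histories, all with nonnegative weights.

For a colored atom, the kinetic term and the two $\kappa$ terms combine into $-\frac12(\nabla+\kappa\varsigma)^2$. Its interval thus acquires the factor $e^{\kappa\varsigma\cdot D}$, where $D$ is the Brownian displacement over the interval, lifted to $\mathbb R^d$.

Among these histories is every chain with the prescribed itinerary, with segment $k$ carrying its direction $s_k$ and an arbitrary $\varsigma_k$. We keep only these and use $\sum_\varsigma e^{\kappa\varsigma\cdot D}\ge e^{\kappa|D|}$. Comparing with the definition of $\rho$, we find

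$$\zeta^\ell\int dP\int_{\Gamma_\ell,\ \text{given itinerary}}\rho(\gamma)\prod_{k=0}^{\ell}e^{\kappa|D_k|+\lambda\mu|I_k|}\ \le\ NQ\,e^\ell . \tag{20}$$

For $k<\ell$ and $v_\gamma\neq0$, we have $|y_{k+1}-y_k|\le|D_k|+CR$ and $|h_{k+1}-h_k|\le\lambda\mu|I_k|+1$. Since $\kappa R\le1$,

$$e^{-\kappa|D_k|-\lambda\mu|I_k|}\le C\,e^{-\kappa|y_{k+1}-y_k|-|h_{k+1}-h_k|}.$$

The sum of the right side over $(h_{k+1},y_{k+1})$ is at most $C(\kappa R)^{-d}$. The choice of $y_0$ contributes only to $C_H$. Summing over itineraries with the help of Eq. (20), we obtain

$$\int dP\int_{\Gamma_\ell}\rho\le C_H\big[C\zeta^{-1}(\kappa R)^{-d}\big]^\ell .$$

Finally, $\lambda/\zeta\le Ce^\Lambda$, $(\kappa R)^{-2}\le d\,e^\Lambda$ and $\Lambda>1$. This proves Eq. (17).

### 6.3. Interpolation

Let us put $\beta=\sqrt{\lambda\Lambda}$ and $q=\sqrt{\lambda/\Lambda}$, so that

$$\lambda/q=q\Lambda=\beta,\qquad \lambda\le q\le\beta .$$

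The assumption $\varepsilon=C_0\beta\le1$ makes these numbers small when $C_0$ is large.

Let $\omega>0$ be the square root of the right side of Eq. (5). Then

$$\frac{\lambda\mu}{\Omega-\omega}+\frac{\lambda\mu}{\Omega+\omega}=\frac1{1+\varepsilon}, \tag{21}$$

and in particular $\Omega-s\omega\ge\lambda\mu$. We choose

$$p_s=\min\Big(1,\ \frac{2(1-3q)(\Omega-s\omega)}{q\mu}\Big),\qquad \alpha_s=\frac{q\,c_s}{2(1-q)} .$$

With this choice $u$ cancels from $\pi^{1-q}\rho^{\,q}$, and

$$\pi^{1-q}\rho^{\,q}=v_\gamma\exp\Big[-\int_\gamma q\mu\Big(\frac{p_s}2+3\lambda\Big)\Big]\ \ge\ v_\gamma\exp\Big[-\int_\gamma(\Omega-s\omega)\Big].$$

We now apply Hölder's inequality to each term of Eq. (15). Equations (16) and (17), and the bound $\int dP\le1$, give

$$e^{T(\omega-E_{\rm gap})}\le C_H\sum_{\ell\ge0}\big(\theta^{1-q}e^{C\beta}\big)^\ell,\qquad \theta=\lambda\Big(\frac1{\alpha_+}+\frac1{\alpha_-}\Big). \tag{22}$$

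From Eqs. (12) and (21),

$$\theta\le\frac{2\lambda}{q(1-\lambda)}\Big(\frac1{p_+}+\frac1{p_-}+2\Big)\le\frac1{1-\lambda}\Big[\frac{1}{(1-3q)(1+\varepsilon)}+\frac{8\lambda}{q}\Big]\le1-\frac\varepsilon2+C\beta .$$

Hence $\theta\,e^{C\beta/(1-q)}\le1-C_0\beta/2+C\beta$, where the last $C$ does not depend on $C_0$. For $C_0$ large enough this is less than one.

The series in Eq. (22) then converges to a value independent of $T$. Letting $T\to\infty$ gives $E_{\rm gap}\ge\omega$, which is Result 1.

## 7. Sum rules

We now take $V=0$ and the immiscible sign. All expectation values refer to $\Psi_0$. For $\alpha=x,y,z$, define

$$M_\alpha=\sum_i\sigma_i^\alpha,\qquad s_x=\frac{\langle M_x\rangle}{N},\qquad Y_\alpha=\frac{2}{NnG}\Big\langle\sum_{i<j}v_{ij}\,\sigma_i^\alpha\sigma_j^\alpha\Big\rangle .$$

### 7.1. Moments of the magnetization

We follow the standard sum-rule method [25]. The state $M_z\Psi_0$ is bosonic and odd, so its moments $m_k=\langle M_zK^kM_z\rangle$ obey $E_{\rm gap}^2\le m_3/m_1$. From $[H,M_z]=i\Omega M_y$ we get

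$$m_1=\tfrac12\langle[M_z,[H,M_z]]\rangle=N\Omega\,s_x,$$

$$m_3=\tfrac12\Omega^2\langle[M_y,[H,M_y]]\rangle=N\Omega^2\big[\Omega\,s_x-\Omega_c(Y_x-Y_z)\big].$$

Therefore

$$E_{\rm gap}^2\le\frac{m_3}{m_1}=\Omega\Big[\Omega-\Omega_c\,\frac{Y_x-Y_z}{s_x}\Big]. \tag{23}$$

### 7.2. Ground-state correlations

It remains to show that $Y_x$ is close to one and $Y_z$ is small. Let $H_0=-\frac12\sum_i\nabla_i^2+\sum_{i<j}v_{ij}$. Its lowest energy is $E_0\le NnG/2$, and we write $K_0=H_0-E_0$.

The ground state of $H_0$ times $|\emptyset\rangle$ is a trial state for $H$ with energy $E_0$. Hence

$$0\le\Big\langle K_0+\Omega\sum_i\nu_i\Big\rangle\le\frac{NnG}{2}\,\lambda Y_z . \tag{24}$$

In particular $Y_z\ge0$, and $1-s_x\le Y_z\Omega_c/2\Omega\le Y_z/2$.

In the $\sigma^\alpha$ basis, $H_0+\sum_{i<j}v_{ij}\sigma_i^\alpha\sigma_j^\alpha$ describes two independent gases with pair potential $2v$ and atom numbers $(N\pm M_\alpha)/2$. By Eq. (6),

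$$H_0+\sum_{i<j}v_{ij}\sigma_i^\alpha\sigma_j^\alpha\ \ge\ \frac{NnG}{2}\Big(1+\frac{M_\alpha^2}{N^2}-2\delta\Big).$$

Equation (24) gives $\langle H_0\rangle\le\frac12NnG(1+\lambda Y_z)$, and so

$$Y_x\ge s_x^2-2\delta-\lambda Y_z,\qquad Y_y\ge-2\delta-\lambda Y_z . \tag{25}$$

The derivation of Eq. (11) also applies to $K_0$, with $\lambda=0$ and $\mu=nG$. Since the $\nu_i$ commute with $K_0$, we may choose $p_i=p\,\nu_i$ with $p=\min(1,\Omega/nG)$. Using Eq. (12), we find

$$\sum_i\nu_iu_i\le\Big(\frac{nG}{\Omega}+2\Big)\Big(K_0+\Omega\sum_i\nu_i\Big).$$

Two spins satisfy $\sigma_i^y\sigma_j^y+\sigma_i^z\sigma_j^z\le2(\nu_i+\nu_j)$. We multiply by $v_{ij}$, sum over pairs and use Eq. (24):

$$Y_y+Y_z\le\Big(\frac{\Omega_c}{\Omega}+4\lambda\Big)Y_z .$$

With the second inequality in Eq. (25), this gives

$$Y_z\le\frac{2\delta}{1-\Omega_c/\Omega-5\lambda}=\frac27\,\varepsilon' .$$

The first inequality in Eq. (25), together with $s_x^2\ge1-Y_z$ and $\delta\le\varepsilon'/7$, now yields

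$$Y_x-Y_z\ge1-2\delta-(2+\lambda)Y_z\ge1-\varepsilon'\ge0 .$$

Since $1-\varepsilon'/7\le s_x\le1$, Eq. (23) becomes

$$E_{\rm gap}^2\le\frac{m_3}{m_1}\le\Omega\big[\Omega-\Omega_c(1-\varepsilon')\big], \tag{26}$$

which is Result 2.

## 8. Susceptibility and spin fluctuations

A small detuning $\Delta$ adds $-\Delta M_z/2$ to $H$ and induces a magnetization $Z=\langle M_z\rangle/N$. The linear susceptibility is $\chi_s=\partial Z/\partial\Delta=m_{-1}/N$, and the fluctuations at resonance are $\langle M_z^2\rangle=m_0$.

We have $m_{-1}\le m_1/E_{\rm gap}^2$ and $m_0\le m_1/E_{\rm gap}$, with $m_1\le N\Omega$ for any trap and either sign. Result 1 alone therefore gives

$$\chi_s\le\frac1{\Omega-2\lambda\mu(1+\varepsilon)},\qquad \frac{\langle M_z^2\rangle}{N}\le\sqrt{\frac{\Omega}{\Omega-2\lambda\mu(1+\varepsilon)}} . \tag{27}$$

Thus the exact ground state is paramagnetic for all $\Omega>2\lambda\mu(1+\varepsilon)$. Quantum fluctuations cannot push the ferromagnetic phase beyond this value.

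In the setting of Result 2, Hölder's inequality gives $m_{-1}\ge m_1^2/m_3$ and $m_0^2\ge m_1^3/m_3$. With Eq. (26),

$$\chi_s\ge\frac{1-\varepsilon'/7}{\Omega-\Omega_c(1-\varepsilon')},\qquad \frac{\langle M_z^2\rangle}{N}\ge\Big(1-\frac{\varepsilon'}7\Big)\sqrt{\frac{\Omega}{\Omega-\Omega_c(1-\varepsilon')}} . \tag{28}$$

In the regimes of Sec. 3.3, Eqs. (27) and (28) meet. They establish the mean-field laws [4]

$$\chi_s=\frac1{\Omega-\Omega_c},\qquad \frac{\langle M_z^2\rangle}{N}=\sqrt{\frac{\Omega}{\Omega-\Omega_c}},$$

with errors that are uniform in the volume.

The response also concentrates into a narrow line at the gap. By Markov's inequality, states with energy above any $E>E_{\rm gap}$ carry a fraction of $m_1$ that is at most

$$\frac{m_3/m_1-E_{\rm gap}^2}{E^2-E_{\rm gap}^2}\le\frac{(\varepsilon+\varepsilon')\,\Omega\,\Omega_c}{E^2-E_{\rm gap}^2}.$$

## 9. Conclusions

We have bounded the spin gap of a coherently coupled Bose mixture directly from its many-body Hamiltonian, uniformly in the volume. The lower bound needs only nearly equal interactions, and it covers trapped and strongly interacting gases. For a uniform, weakly interacting, immiscible gas, it is matched by an upper bound. The Bogoljubov gap, the susceptibility and the spin fluctuations are then asymptotically exact at every fixed $\Omega/\Omega_c>1$, with the thermodynamic limit taken first.

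Several questions remain open. We have not optimized $C_0$, so we do not claim a useful numerical error bar for sodium. The two bounds meet only when the interaction constants are given by the Born approximation, and hard potentials would need a sharper form of Eq. (11). For miscible mixtures Eq. (5) proves that there is a gap, but does not reach the value in Eq. (1). The derivation also relies on $g_a=g_b$, since otherwise no symmetry separates spin excitations from phonons. Finally, the bounds leave out a narrow window around $\Omega_c$, where the coupling between spin and density fluctuations [8] should decide the nature of the transition.
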